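# A Newtonian Calibrator with No First-Order Dependence on Its Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The force predicted for a gravitational calibrator is limited by how well its rotors can be surveyed. This is true of the LIGO Newtonian Calibrator (0.74%) and of the later multi-rotor systems (0.14–0.15%). Here we show that one rigid rotor, carrying two quadrupole discs, removes this limit at first order. At one stand-off its force amplitude is stationary in all six placement coordinates and in the position of the beam spot. We prove this for the extended LIGO test mass and bound the remaining placement error to all orders. With the existing LIGO tungsten masses the acceleration is about 102 fm/s². The placement uncertainty is below 0.028% for the existing LIGO survey and below 0.005% for a 1 mm survey. With the stated machining tolerances, the amplitude can then be predicted to 0.045% and 0.035%, respectively. The study is analytical and does not cover non-gravitational couplings.

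## I. Introduction

Every distance inferred from a gravitational wave signal inherits the error of the observatory's absolute calibration. That calibration comes from a known force on a test mass, supplied either by radiation pressure [1] or by the gravity of a spinning rotor [2–4]. The two methods currently differ by 0.5–1% at LIGO, for reasons not yet understood [5].

Ross et al. [6] installed a Newtonian Calibrator (NCal) at LIGO Hanford and predicted its quadrupole force to 0.74%. The survey of the rotor relative to the test mass dominated this figure.

Later systems surround the test mass with several rotors [7–9]. This removes the first-order dependence on the position of the test mass, but not on the positions of the rotors. The four-rotor array proposed in Ref. [8] has a simulated uncertainty of 0.15%, with 0.11% from rotor positions. The Virgo system was reported at 0.17%, with 0.13% from positioning [9]. Its total has since been quoted as about 0.12% [10]. Other methods infer the distance from the measured signals, using two harmonics [3] or several rotors [7, 9].

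Placing a test mass at a stationary point of the source field is an established technique in measurements of $G$ [11, 12], and it is also the idea behind the Helmholtz coil. For rotors, Estevez et al. found a height at which the dependence on azimuth cancels [4], and Virgo sets its rotor twist at an extremum [9]. We know of no earlier calibrator that is stationary in every placement coordinate. This paper gives the geometry, force model and uncertainty budget of one.

## II. Background

Let $\theta$ be the rotor angle and $f$ the rotation frequency. We write the $2f$ acceleration of the test mass along the beam as $\mathrm{Re}[Ue^{-2i\theta}]$. The calibration amplitude is $|U|$, and the force amplitude is $M|U|$ for a test mass $M$. The free-mass displacement does not depend on $M$.

No arrangement of small, separately surveyed quadrupole rotors can be insensitive to the survey. Let the rotors lie at positions $\vec d_j$ relative to a point test mass. Then $|U|$ is homogeneous of degree $-4$ in these positions, so

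$$\sum_j \vec d_j\cdot\nabla_j\ln|U|=-4 .$$

If each coordinate has an independent error $\sigma$, the Cauchy–Schwarz inequality gives a first-order uncertainty

$$\frac{\sigma_{|U|}}{|U|}\ \ge\ \frac{4\sigma}{\big(\sum_j d_j^2\big)^{1/2}} . \tag{1}$$

For the array of Ref. [8], with $d_j=2.52$ m and $\sigma=1$ mm, this floor is 0.08%.

Some length must always set the scale of the force. The way around Eq. (1) is to build that length into the rotor, where it can be measured on a bench.

## III. Hardware

### A. Rotor

The proposed rotor is a vertical shaft with identical discs at heights $z=\pm h$. Each disc has four holes spaced by 90°, so the disc itself produces no $2f$ force. Two opposite holes hold tungsten cylinders at radius $r$, with their axes parallel to the shaft. The cylinders of the upper disc lie directly above those of the lower disc.

The midpoint of the shaft lies on the extension of the beam axis behind the end test mass, a distance $\rho$ from its center. We call $\rho$ the stand-off. The $x$-axis points from the shaft to the test mass, and $\theta=0$ when the cylinders lie along $x$. Appendix A treats other locations and shorter shafts.

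### B. Test Mass

As in Ref. [6], the test mass is modeled as a homogeneous cylinder with two vertical flats. Its second moments about its center are

$$\langle x^2\rangle=33.3\ \mathrm{cm}^2,\qquad \langle y^2\rangle=70.4\ \mathrm{cm}^2,\qquad \langle z^2\rangle=73.0\ \mathrm{cm}^2 .$$

| Parameter | Value | Uncertainty |
|---|---|---|
| Cylinder mass $m$ | 1.0558 kg | 0.3 g |
| Cylinder radius, length | 1.968 cm, 5.08 cm | 2.5 µm, 5 µm |
| Mounting radius $r$ | 10.478 cm | 5 µm |
| Test mass length | 199.8 mm | 0.1 mm |
| Test mass radius, flat width | 170.11 mm, 326.5 mm | 0.05 mm |
| Disc separation $2h$ | 2.6 m | 0.1 mm |
| Shaft tilt, each axis | 0 | 0.3 mrad |

*Table I. Parameters of the system. The last two rows are our design assumptions. The others are from Ref. [6], where $r$ is the hexapole radius.*

## IV. Models

Rotating the whole rotor about its shaft changes only the phase of $U$. We use this freedom to keep the center of the test mass in the plane $y=0$. Any rigid misplacement is then described by

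- a shift $\vec\delta=(\delta_\rho,0,\delta_z)$ of that center, and
- a rotation vector $\vec\omega$ of the test mass and beam about that center, with $\alpha=|\vec\omega|$.

A sideways error of the rotor appears in $\omega_z$. A tilt of the shaft appears in $\omega_x$, $\omega_y$ and $\delta_z$.

### A. Point Mass Approximation

Two masses $m$ at $\pm r\hat e$, with $\hat e=(\cos\theta,\sin\theta,0)$, have the quadrupole potential $-Gmr^2(\hat e\cdot\nabla)^2R^{-1}$. Here $R$ is the distance from the center of the disc. With $D=\partial_x+i\partial_y$, the $2f$ amplitude of this potential is $-\tfrac12Gmr^2D^2R^{-1}$. In cylindrical coordinates, $D^2R^{-1}=3\rho^2e^{2i\phi}/R^5$.

A stack of discs with total moment $Q=\sum 2mr^2$ therefore produces the field amplitude

$$\vec g=\tfrac34GQ\,\nabla\big(p\,e^{2i\phi}\big),\qquad p=\sum_j\frac{w_j\rho^2}{[\rho^2+(z-z_j)^2]^{5/2}} . \tag{2}$$

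The modulus $|w_j|$ is the share of $Q$ on disc $j$, and the phase of $w_j$ records its twist. A single in-plane disc gives the force $\tfrac92GMmr^2/\rho^4$, in agreement with Ref. [6].

We work in units where $\tfrac34GQ=1$. For a beam direction $\hat n$, the point mass amplitude is $u=\hat n\cdot\vec g$, where $\vec g=(p_\rho,\,2ip/\rho,\,p_z)$ at $\phi=0$. Subscripts on $p$ denote derivatives.

Our rotor has $w_j=\tfrac12$ at $z_j=\pm h$. At $z=0$ all odd $z$-derivatives vanish. With $s=h^2/\rho^2$, the others that we need are

$$
\begin{aligned}
\rho^3p&=(1+s)^{-5/2}, & \rho^4p_\rho&=(2s-3)(1+s)^{-7/2},\\
\rho^5p_{\rho\rho}&=(2s^2-21s+12)(1+s)^{-9/2}, & \rho^5p_{zz}&=(30s-5)(1+s)^{-9/2},\\
\rho^6p_{\rho\rho\rho}&=(-60s^2+195s-60)(1+s)^{-11/2}, & \rho^6p_{\rho zz}&=(60s^2-230s+25)(1+s)^{-11/2}.
\end{aligned} \tag{3}
$$

Expand $u=p_\rho+u_1+u_2+\dots$ in powers of the misplacement. Using $\hat n=\hat x+\vec\omega\times\hat x+\tfrac12\vec\omega\times(\vec\omega\times\hat x)+\dots$, we find

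$$
\begin{aligned}
u_1&=p_{\rho\rho}\delta_\rho+i\lambda p_\rho\,\omega_z,\\
\frac{\mathrm{Re}\,u_2}{p_\rho}&=c_\rho\frac{\delta_\rho^2}{\rho^2}+c_z\frac{\delta_z^2}{\rho^2}+c_\times\frac{\omega_y\delta_z}{\rho}-\frac{\omega_y^2+\omega_z^2}{2},
\end{aligned} \tag{4}
$$

where

$$
\begin{aligned}
c_\rho&=\frac{60s^2-195s+60}{2(3-2s)(1+s)^2}, & c_z&=\frac{230s-60s^2-25}{2(3-2s)(1+s)^2},\\
c_\times&=\frac{30s-5}{(3-2s)(1+s)}, & \lambda&=-\frac{2(1+s)}{3-2s}.
\end{aligned} \tag{5}
$$

The $\omega_z$ term of $u_1$ is in quadrature with the signal, so at first order it changes only the phase. The $\delta_\rho$ term vanishes at

$$s=\frac{21-\sqrt{345}}{4}=0.60646,\qquad h=0.77875\,\rho . \tag{6}$$

At this stand-off the fractional change in amplitude, $\epsilon$, begins at second order:

$$\epsilon\simeq-3.92\frac{\delta_\rho^2}{\rho^2}+10.02\frac{\delta_z^2}{\rho^2}+4.60\frac{\omega_y\delta_z}{\rho}-\frac{\omega_y^2}{2}+1.12\,\omega_z^2 . \tag{7}$$

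The amplitude itself is $0.2551\,GQ/\rho^4$. For Table I this gives $\rho=1.669$ m and $|U|=102$ fm/s², or 4.0 pN. This matches the 101 fm/s² of the four-rotor array [8] and is about a fifth of the signal in Ref. [6].

### B. Multipole Analysis

We now restore the full size of the test mass, cylinders and discs. Here $R=(\rho^2+h^2)^{1/2}$, $d_\rho=|\delta_\rho|/h$, $d_z=|\delta_z|/h$ and

$$\eta=\alpha+|\vec\delta|/R .$$

**Result.** *Take the bodies of Table I and any $h\ge1.3$ m. There is a stand-off $\rho_*$, with $0.53<h^2/\rho_*^2<0.70$, at which the exact amplitude has no first-order dependence on any rigid misplacement or on the offset of the beam spot. For every misplacement with $\eta\le0.01$, the amplitude of the center of mass acceleration changes by a fraction $\epsilon$ obeying*

$$|\epsilon|\le4.1\,d_\rho^2+9.3\,d_z^2+5.6\,|\omega_y|d_z+5.8\,\alpha^2+3.2\,\eta^2+390\,\eta^3 . \tag{8}$$

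The proof has five steps. Throughout, $0.53\le s\le0.70$, so that $R^2\ge4.104$ m².

**1. Symmetry.** Let $(b_y,b_z)$ be the offset of the beam spot. For this step only, let $U$ include the motion of the spot due to torques.

The reflection $z\to-z$ leaves the rotor unchanged at every $\theta$. Hence $U$ is unchanged when $(\delta_z,\omega_x,\omega_y,b_z)$ change sign together, and these four first derivatives vanish.

The reflection $y\to-y$ takes $\theta$ to $-\theta$. Hence $U$ is conjugated when $(\omega_x,\omega_z,b_y)$ change sign together. It follows that $U$ is real in the aligned position, and that its derivatives in $\omega_z$ and $b_y$ are imaginary.

Wherever $U\neq0$, only $\delta_\rho$ can therefore change $|U|$ at first order.

**2. Size expansion.** A pair of masses at $\pm r\hat e$ has the potential

$$-2Gm\sum_{l\ \mathrm{even}}\frac{r^l}{l!}(\hat e\cdot\nabla)^lR^{-1}.$$

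Substitute $\hat e\cdot\nabla=\tfrac12(e^{-i\theta}D+e^{i\theta}\bar D)$ and use $D\bar D=-\partial_z^2$ on harmonic functions. The exact $2f$ field is then Eq. (2) acted on by

$$\sum_{j\ge0}\frac{2\,(-r^2\partial_z^2/4)^j}{j!\,(j+2)!}=1-\frac{r^2}{12}\partial_z^2+\dots \tag{9}$$

A cylinder is symmetric about its own axis, so its shape enters as an average over displacements $\vec\zeta$ that do not depend on $\theta$. The test mass enters as an average over its points $\vec\xi$. Both bodies are symmetric under inversion. Expanding the averages gives

$$U=u+U^{(2)}+U^{(4)}+\dots \tag{10}$$

Each $U^{(l)}$ is a combination of terms $\hat n\cdot\partial_{e_1}\!\cdots\partial_{e_l}\vec g$. Each unit vector $e_i$ is either fixed or turns with the test mass. Let $\mu_l/l!$ be the sum of the absolute values of the coefficients.

For $l=2$ we use Laplace's equation to eliminate $\partial_y^2$. The test mass then contributes $37.1+2.7$ cm², the cylinders 1.2 cm², and Eq. (9) $r^2/6=18.3$ cm². Thus $\mu_2\le60$ cm².

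For $l\ge4$, note that the absolute coefficients in Eq. (9) equal $\langle Z^{2j}\rangle/(2j)!$. Here $Z$ is distributed on $[-r,r]$ with density proportional to $(r^2-Z^2)^{3/2}$. Let $X=\pm|\vec\xi|$ and $Y=\pm|\vec\zeta|$ have independent random signs. Then $\mu_l\le\langle(X+Y+Z)^l\rangle$. This sum has magnitude at most $a=33.5$ cm and mean square $176.7+4.1+18.3<200$ cm². Hence

$$\mu_l\le(200\ \mathrm{cm}^2)\,a^{l-2}. \tag{11}$$

**3. Derivative bounds.** Legendre polynomials are bounded by one on $[-1,1]$, so $|\partial_e^kR^{-1}|\le k!/R^{k+1}$ for any unit vector $e$. A symmetric multilinear form on Euclidean space attains its norm on equal arguments [13]. The same bound therefore holds for derivatives along $k$ different unit vectors.

For real $F$, the quantity $(\hat e\cdot\nabla)^2F$ oscillates in $\theta$ with amplitude $\tfrac12|D^2F|$. So $|D^2F|\le2\max_\theta|(\hat e\cdot\nabla)^2F|$. Since $pe^{2i\phi}$ is the mean of $\tfrac13D^2R^{-1}$ over the two discs, we have at the aligned position

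$$|\hat n\cdot\partial_{e_1}\!\cdots\partial_{e_k}\vec g|\le B\,\frac{(k+3)!}{3!\,R^k},\qquad B=\frac4{R^4}. \tag{12}$$

Now scale the misplacement to $(t\vec\delta,t\vec\omega)$. Write $F\ll F'$ when each Taylor coefficient of $F$ in $t$ is bounded in modulus by that of $F'$.

In $U^{(l)}$, at most $l+1$ unit vectors turn, and each contributes a factor $e^{\alpha t}\ll(1-\alpha t)^{-1}$. By Eq. (12), the translation contributes $(1-|\vec\delta|t/R)^{-l-4}$. Combining these,

$$U^{(l)}\ll B\,\frac{\mu_l}{R^l}\binom{l+3}{3}(1-\eta t)^{-l-4}. \tag{13}$$

This also holds for $u=U^{(0)}$ with $\mu_0=1$. Since $\mu_l\le a^l$, summing over $l$ gives

$$U\ll B\,(1-a/R-\eta t)^{-4},\qquad a/R<0.166 . \tag{14}$$

All the series therefore converge absolutely for $t\le1$.

By Eq. (13), the $t^j$ coefficient of the size correction $U-u$ has modulus at most

$$B\binom{j+3}{3}S_j\,\eta^j,\qquad S_j=\sum_{l=2,4,\dots}\frac{\mu_l}{R^l}\binom{l+j+3}{l}. \tag{15}$$

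Inserting the bounds on $\mu_l$ and $R$,

$$S_j\le0.001462\binom{j+5}{2}+0.004873\sum_{l=4,6,\dots}\binom{l+j+3}{l}(0.0274)^{l/2-1}.$$

This gives

$$S_0<0.020,\qquad S_1<0.033,\qquad S_2<0.050,\qquad S_3<0.073 .$$

**4. The stationary stand-off.** Equation (15) with $j=1$ and $\alpha=0$ gives

$$R^5\,|\partial_\rho U-p_{\rho\rho}|\le16S_1<0.53 .$$

By Eq. (3), $R^5p_{\rho\rho}=(2s^2-21s+12)/(1+s)^2$. This exceeds $0.61$ at $s=0.53$ and is below $-0.59$ at $s=0.70$. The real function $\partial_\rho U$ therefore vanishes at some $\rho_*$ between them.

Let $U_0$ be the aligned value of $U$ at $\rho_*$. We have $B/|p_\rho|=4(1+s)^{3/2}/(3-2s)<5.55$. Equation (15) with $j=0$ then gives $|U_0-p_\rho|<0.111|p_\rho|$, and so

$$|p_\rho/U_0|<1.125,\qquad B/|U_0|<6.25 . \tag{16}$$

In particular $U_0\ne0$. Together with step 1, this proves stationarity.

**5. The remainder.** Write $V=U/U_0=1+V_1+V_2+\dots$, ordered by powers of $t$ and evaluated at $t=1$. On our interval of $s$, Eq. (5) gives

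$$|c_\rho|<5.19,\qquad |c_z|<11.74,\qquad |c_\times|<5.89,\qquad |\lambda|\le2.125 .$$

By steps 1 and 4, $V_1$ is imaginary and proportional to $\omega_z$. Equations (4), (15) and (16), applied to a pure rotation about $z$, give

$$|V_1|\le(1.125\times2.125+4\times6.25\,S_1)\,\alpha\le3.22\,\alpha .$$

The same equations, with $1/\rho^2=s/h^2$, give

$$|\mathrm{Re}\,V_2|\le4.1\,d_\rho^2+9.3\,d_z^2+5.6\,|\omega_y|d_z+0.57\,\alpha^2+3.2\,\eta^2 .$$

From Eq. (13) we also have

$$|V_2|\le62.5(1+S_2)\eta^2<65.7\,\eta^2,\qquad |V_3|\le125(1+S_3)\eta^3<134.2\,\eta^3 .$$

For $\eta\le0.01$, Eq. (14) bounds all later terms together by $960\,\eta^4$. The terms beyond $V_2$ thus total less than $144\,\eta^3$.

It follows that $\mathrm{Re}\,V>0.993$ and $|\mathrm{Im}\,V|\le3.22\,\alpha+67.2\,\eta^2$. Using $\alpha\le\eta\le0.01$,

$$0\le|V|-\mathrm{Re}\,V\le\frac{(\mathrm{Im}\,V)^2}{2\,\mathrm{Re}\,V}\le5.23\,\alpha^2+241\,\eta^3 .$$

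Adding this to $|\mathrm{Re}\,V_2|+144\,\eta^3$ gives Eq. (8). ∎

The interval in step 4 is wide because the estimates are crude. The actual stand-off lies close to Eq. (6) according to the leading size correction,

$$U^{(2)}=\tfrac12\big(q_x\,p_{\rho\rho\rho}+q_z\,p_{\rho zz}\big),\qquad q_x=-37.1\ \mathrm{cm}^2,\quad q_z=-14.5\ \mathrm{cm}^2 .$$

For $h=1.3$ m this term moves the stand-off inward by 2.3 mm and changes the amplitude by less than $10^{-4}$. We have not evaluated the higher terms. An installation would obtain $\rho_*$ and $U_0$ to full precision by summing Eq. (10).

### C. Parameter Uncertainty

**Placement.** Reference [6] quotes survey errors of 2.4 mm in radius, 3.0 mm in height and 0.08° in azimuth. Including the shaft tilt of Table I, we take standard deviations of

- 2.4 mm for $\delta_\rho$ and 3.1 mm for $\delta_z$,
- 1.4 mrad for $\omega_z$, and 0.3 mrad each for $\omega_x$ and $\omega_y$.

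At these values and $h=1.3$ m, $\eta\le3.40\times10^{-3}$. The quadratic terms of Eq. (8) sum to $1.21\times10^{-4}$, and the cubic term is $1.54\times10^{-5}$. Thus $|\epsilon|<0.014\%$ whenever each error is within one standard deviation.

For a root-mean-square (rms) value, let the errors be Gaussian with any correlations. Minkowski's inequality gives

$$\langle|\vec X|^{2k}\rangle\le(2k-1)!!\,\langle|\vec X|^2\rangle^k$$

for any centered Gaussian vector $\vec X$. With Hölder's inequality, the rms of Eq. (8) is then at most $\sqrt3$ times the quadratic sum above plus $\sqrt{15}$ times the cubic term.

We truncate the distribution at $\eta=0.01$. Markov's inequality for $\eta^8$ shows that this discards less than 2% of it. Allowing for the truncation,

$$\epsilon_{\rm rms}<0.028\% . \tag{17}$$

This bound is conservative. For independent errors, the point mass expression in Eq. (7) gives 0.006%.

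A survey good to 1 mm on each axis, with the same shaft tilt, has errors of 1 mm in $\delta_\rho$, 1.12 mm in $\delta_z$ and 0.6 mrad in $\omega_z$. The same calculation then gives $\epsilon_{\rm rms}<0.005\%$.

**Rotor dimensions.** The ratio $U/(mr^2)$ is homogeneous of degree $-4$ in all lengths, and $U^{(l)}$ has degree $l$ in the sizes of the bodies. Since $\partial_\rho U=0$ at $\rho_*$,

$$h\,\partial_hU=-4U-\sum_l l\,U^{(l)} .$$

Summing Eq. (13) at $t=0$ with weight $l$ bounds the last term by $0.051B<0.32|U_0|$. The same sum bounds the dependence on $r$ beyond the factor $r^2$. Hence

$$\left|\frac{\partial\ln|U|}{\partial\ln h}\right|<4.32,\qquad\left|\frac{\partial\ln|U|}{\partial\ln r}\right|<2.32 . \tag{18}$$

Differences between the two discs, including a relative twist, are odd under $z\to-z$. They have no first-order effect, by the argument of step 1.

At leading order, a uniform temperature change alters the amplitude by twice the expansion of the discs minus four times that of the shaft. This nearly cancels for aluminum discs on a steel shaft.

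## V. Systematics and Total Uncertainty

The estimates in the next three subsections are leading-order and are not part of the bound in Eq. (8).

### A. Indirect gravitational coupling

The penultimate mass hangs 602 mm above the test mass [6], nearer to the upper disc. Equation (2) gives a field there about 2.2 times that at the test mass. The resulting motion is filtered by the suspension and should be applied as a calculated correction.

Any departure of the shaft from axial symmetry also produces a $2f$ force. Moving all four cylinders to the empty holes reverses their signal and leaves that of the shaft unchanged. Half the difference of the two complex signals, referred to the shaft encoder, isolates the cylinders.

The model assumes a rigid rotor. Suppose instead that a bow, fixed in the laboratory, tilts the two discs by $\pm\beta$ in the $x$–$z$ plane. The amplitude then changes by a fraction $\beta\,|\rho p_{\rho z}+p_z|/|p_\rho|=3.0\,\beta$, where the derivatives are those of one disc. Keeping this below 0.01% requires $\beta\lesssim30$ µrad. Centrifugal stretching of the discs must likewise be included in $r$.

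### B. Non-gravitational coupling

Magnetic and vibrational couplings can be established only by measurement. They were bounded at 0.1% for the nearer Virgo rotors [9]. Exchanging the cylinders as above cancels any coupling that is locked to the shaft and unaffected by the exchange. We make no numerical claim about these effects.

### C. Detector readout systematics

To quadrupole order in the test mass, the torques add

$$(\kappa_yb_y\partial_y+\kappa_zb_z\partial_z)(\hat n\cdot\vec g)$$

to the acceleration of the beam spot. Here $\kappa_y=\langle y^2-x^2\rangle/\langle y^2+x^2\rangle=0.36$, and similarly $\kappa_z=0.37$.

By step 1 this has no first-order effect on the amplitude. For the offsets of Ref. [6], $b_y=13.2$ mm and $b_z=-15.7$ mm, the two largest second-order terms are

- a known shift, $\tfrac12(2-\lambda)^2(\kappa_yb_y/\rho)^2=0.006\%$, and
- an uncertainty, $2c_z\kappa_z|b_z\delta_z|/\rho^2=0.013\%$.

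The corresponding figures in Ref. [6] were 1.77% and 0.14%.

### D. Results & Total Uncertainty

Table II lists the uncertainty in the predicted amplitude. Each tolerance in Table I is treated as a standard deviation common to all four cylinders.

| Source | Uncertainty (%) |
|---|---|
| Placement, Eq. (17) | 0.028 |
| Cylinder mass | 0.028 |
| Disc separation, Eq. (18) | 0.017 |
| Mounting radius, Eq. (18) | 0.011 |
| $G$ | 0.002 |
| Body dimensions, from $U^{(2)}$ | 0.001 |
| **Quadrature sum** | **0.045** |

*Table II. Model uncertainty with the survey precision of Ref. [6].*

| System | Survey precision | Placement (%) | Model total (%) |
|---|---|---|---|
| LIGO NCal [6] | 2.4–3 mm | dominant | 0.74 |
| Four-rotor array [8] | 1 mm (rotors) | 0.11 | 0.15 |
| Virgo O4 [9] | 0.5 mm, 0.06° | 0.13 | 0.14 |
| This design | 2.4–3 mm | < 0.028 | 0.045 |
| This design | 1 mm | < 0.005 | 0.035 |

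*Table III. Model uncertainties, all excluding parasitic couplings. The Virgo total combines the positioning and rotor modeling entries of Ref. [9].*

Table III compares the design with earlier systems. Even with the coarser LIGO survey, its model uncertainty is a third of that of the multi-rotor systems. With a 1 mm survey, its placement term is more than fifteen times below the floor that Eq. (1) sets for the four-rotor array.

Two qualifications apply:

- The later Virgo figure of 0.12% [10] is the total for a working instrument. Our design would improve on it in practice only if its parasitic couplings were also controlled.
- Our survey errors include the position of the test mass, to which the array of Ref. [8] is less sensitive. For the 1 cm errors assumed there, Eq. (7) gives a placement term of about 0.06%, against their 0.013% from the test mass and 0.11% from the rotors.

## VI. Conclusion

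Two quadrupole discs on one shaft give a calibration amplitude with no first-order dependence on the placement of the rotor, the test mass or the beam spot. The scale of the force is set by the disc separation instead of by a survey. For the extended LIGO test mass, the remaining placement error obeys Eq. (8), and the model uncertainty falls below 0.05% with the survey precision already achieved.

The costs are a long shaft and a weaker signal per unit quadrupole moment. Appendix B shows that most of this loss of signal is unavoidable, and that second-order errors cannot all be removed.

We have not checked clearances at any observatory. Equation (8) remains valid at larger $h$, and Appendix A allows other locations. The next steps are a mechanical design of the shaft and a measurement of its parasitic couplings.

## Appendix A: Other Azimuths

A third disc makes a vertical rotor stationary at any azimuth $\Phi$ and almost any shaft length. Here $\Phi$ is the angle between the beam and the line from the shaft to the test mass.

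We begin with point masses. Reflection in $z$ again removes $\delta_z$, $\omega_x$ and $\omega_y$, which leaves $\rho$ and $\Phi$. From Eq. (2),

$$u=Ae^{i\Phi}+Ce^{-i\Phi},$$

$$A=\tfrac12p_\rho+\frac p\rho=\sum_j\frac{w_j\rho\,(4z_j^2-\rho^2)}{2R_j^7},\qquad C=\tfrac12p_\rho-\frac p\rho=-\sum_j\frac{5w_j\rho^3}{2R_j^7},$$

where $R_j^2=\rho^2+z_j^2$. Differentiating $\rho(A-C)=2p$ gives $\rho(A_\rho-C_\rho)=A+3C$.

Set $\rho=1$ and drop the normalization of the weights. Give a central disc the weight $1-v$, and give the pair at $\pm h$ the total weight $v(1+s)^{7/2}$. Parametrize $v$ by a complex number $k$:

$$v=\frac{1-5ke^{-2i\Phi}}{4s}. \tag{A1}$$

Then $C=-\tfrac52$, $A=kCe^{-2i\Phi}$ and $u=Ce^{-i\Phi}(1+k)$. Differentiating $C$ at fixed weights gives $C_\rho/C=-4+7sv/(1+s)$.

The azimuthal derivative is

$$\partial_\Phi\ln|u|=-\frac{2\,\mathrm{Im}\,k}{|1+k|^2},$$

so $k$ must be real. Put $c=\cos2\Phi$ and $b=7(1+c)/[4(1+s)]$. For real $k$, the identities above give

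$$(1+k)\,\partial_\rho\ln|u|=k(1-5b)-(4+c-b).$$

Both derivatives therefore vanish at

$$k=\frac{4+c-b}{1-5b}. \tag{A2}$$

This gives a finite, nonzero signal unless $5b=1$ or $6b=5+c$. At most two values of $s$ are excluded at each azimuth.

At this solution, the Jacobian of the two derivatives with respect to $(\mathrm{Re}\,k,\mathrm{Im}\,k)$ is triangular with nonzero diagonal. By the implicit function theorem, an exactly stationary rotor also exists for all sufficiently small extended bodies that are symmetric in $z$.

For a shaft as long as the stand-off ($s=\tfrac14$), Table IV gives the amplitude after restoring $\sum|w_j|=1$. The value for the two-disc rotor is 0.340.

| Location | $\Phi$ | $k$ | Amplitude $\times\rho^4$ |
|---|---|---|---|
| On the beam axis | 0° | −0.169 | 0.426 |
| Azimuth of Ref. [6] | 52.24° | −0.635 | 0.092 |
| Beside the test mass | 90° | 3 | 0.200 |

*Table IV. Three-disc rotors. The bound in Eq. (8) is not claimed for these, and their second-order errors can be considerably larger.*

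## Appendix B: Limits of the Method

Both limits below are for a point test mass.

**Second-order errors cannot all be removed.** Suppose the amplitude from any source is nonzero and stationary under rotations. Then $\vec g=U(\hat n+i\vec v)$ with $\vec v$ real and perpendicular to $\hat n$. Choose a direction perpendicular to both $\hat n$ and $\vec v$, and tilt the beam toward it by $\alpha$. The amplitude becomes exactly $|U|\cos\alpha$.

**Stationarity costs signal.** Consider any stack of quadrupole discs, at any heights and twists, on a vertical shaft that crosses the beam axis. Let $\sum|w_j|=1$. Stationarity in $\rho$ means $\mathrm{Re}(\bar u\,\partial_\rho u)=0$, so

$$|u|\le\big|u+\tfrac27\rho\,\partial_\rho u\big| .$$

Applying Eq. (3) to each disc gives

$$\rho^4|u|\le\max_{s\ge0}\frac{|18s^2-49s+3|}{7(1+s)^{9/2}}<0.445 . \tag{B1}$$

To evaluate the maximum, note that the function vanishes at infinity and equals 0.429 at $s=0$. Its other extrema are at the roots of $18s^2-83s+25$, where it equals 0.444 and 0.010.

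A single in-plane disc has $\rho^4|u|=3$, so every stationary stack at this location loses a factor of at least 6.7. The two-disc rotor attains more than three quarters of the limit in Eq. (B1). The three-disc rotor with $\Phi=0$ and $s=0.324$ attains 0.442, so the limit is sharp to within 1%.
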